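\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\kb}[1]{|#1\rangle\langle#1|}
\newcommand{\channel}{\mathcal{N}}

\theoremstyle{remark}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Quantum Channel State Masking by Scrambling\\ the Auxiliary System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Entanglement-assisted communication over a state-dependent quantum channel is studied under a limit on what the receiver may learn about the channel state. A short proof is given for the theorem of Pereg, Deppe, and Boche that determines the classical and quantum rate-leakage regions for maximally correlated channel state systems. The auxiliary system is scrambled by a mixture of Weyl operators before any codebook is chosen. The leakage bound then follows from data processing, for every message, and the rate follows from a dimension count. No decoupling theorem, smooth entropy, or other coding theorem is invoked.
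\end{abstract}

\section{Introduction}

A transmitter may have more to protect than its message. In Wyner's wiretap model \cite{Wyner}, the message is kept from an eavesdropper. In the masking model of Merhav and Shamai \cite{MS}, the state sequence of the channel is kept from the legitimate receiver. For a classical channel $p_{Y|X,S}$ whose states are known in advance to the sender, they found that the tradeoff between the communication rate $R$ and the leakage rate $L$ is described by
\begin{align*}
R\leq I(U;Y)-I(U;S)\,,\qquad L\geq I(S;U,Y)\,,
\end{align*}
with an auxiliary variable $U$. The first bound is the Gel'fand-Pinsker rate \cite{GP}.

Formulas of this kind often carry over to quantum channels when the sender and the receiver share entanglement, beginning with the capacity theorem of Bennett \emph{et al.} \cite{BSST}. Dupuis \cite{Dupuis,DupuisThesis} obtained the entanglement-assisted capacity with channel side information (CSI) at the encoder. Other codes for that problem are due to Anshu, Jain, and Warsi \cite{AJW} and to Pereg \cite{Pereg}, and a universal code was recently given by Watanabe \emph{et al.} \cite{WMT}. Secrecy against an eavesdropper in the presence of quantum CSI is treated in \cite{AHW}.

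Masking was brought to the quantum setting by Pereg, Deppe, and Boche \cite{PDB} (see also \cite{PDB2}). Their main theorem \cite[Theorem 9]{PDB} is a single-letter description of the entanglement-assisted masking region, for bits and for qubits, when the channel state systems are maximally correlated. Its direct part rests on the one-shot decoupling theorem \cite{DupuisThesis} and the fully quantum asymptotic equipartition property \cite{TCR}. We know of no other proof.

Here, we give an elementary proof of that theorem. Let $A$ be the auxiliary system, $B$ the channel output, $C$ the system to be masked, and $F$ the part of the purified channel state that the sender cannot access. We would like $A^n$ to be the receiver's share of the entanglement. The obstacle is that $A^n$ is correlated with $F^n$, while the receiver's share is not. We remove this correlation by applying to $A^n$ a uniform mixture of
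\begin{align*}
K\approx 2^{n(\log|A|-H(A|F))}
\end{align*}
Weyl operators. The sender can then prepare the scrambled state from a maximally entangled one, and modulate it as in super-dense coding. Scrambling is a channel on $A^n$, so it cannot raise the leakage above $I(C;AB)$. It multiplies the dimension of the typical subspace of $A^nB^n$ by at most $K$, so the rate that remains is
\begin{align*}
\log|A|+H(B)-H(AB)-\tfrac1n\log K\approx I(A;B)-I(A;F)\,.
\end{align*}
For the converse, one telescoping sum handles bits and qubits together.

\section{Definitions and Related Work}

\subsection{Notation and Information Measures}
All systems are finite-dimensional, $|A|$ is the dimension of $A$, and logarithms are binary. We write $\pi_A=\id/|A|$ for the maximally mixed state and $\Phi$ for the standard maximally entangled state. The trace norm and the Hilbert-Schmidt norm are $\norm{\cdot}_1$ and $\norm{\cdot}_2$. Identity factors are omitted, and $C_{i+1}^n$ stands for $(C_{i+1},\ldots,C_n)$.

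Entropy and mutual information have their usual quantum meaning \cite{Wilde}. We freely use the chain rule, data processing, and the bound $I(X;Y)\leq 2\log|X|$, which improves to $\log|X|$ when $X$ is classical.

\subsection{State-Dependent Channel}
A state-dependent channel is a quantum channel $\channel_{EA'\to B}$ together with a state $\varphi_{EE_0C}$. In $n$ uses, the map is $\channel^{\otimes n}$ and the state is $\varphi^{\otimes n}$. The sender, Alice, holds $E_0^n$ and supplies the inputs $A'^n$. The receiver, Bob, obtains $B^n$ and should learn little about $C^n$. The channel state systems are \emph{maximally correlated} if
\begin{align}
\varphi_{EE_0C}=\sum_s q(s)\,\kb{s}_E\otimes\kb{s}_{E_0}\otimes\kb{s}_C
\label{eq:maxcorr}
\end{align}
for a probability distribution $q$ and orthonormal bases $\{|s\rangle\}$.

\subsection{Coding}
We use the coding model of \cite{PDB}, ignoring the rounding of $2^{nQ}$ and $2^{nR}$ to integers.

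\begin{definition}
\label{def:code}
A code of length $n$, rate $Q$, and entanglement rate $R_e$ has a message system $M$ of dimension $2^{nQ}$, a shared pure state $\Psi_{G_AG_B}$ with $|G_A|=|G_B|=2^{nR_e}$, an encoder $\mathcal{F}_{MG_AE_0^n\to A'^n}$, and a decoder $\mathcal{D}_{B^nG_B\to\hat M}$. Given a message state $\rho_M$, apply the encoder, the channel, and the decoder to $\rho_M\otimes\Psi\otimes\varphi^{\otimes n}$. The error and the leakage rate are
\begin{align*}
\tfrac12\norm{\rho_M-\rho_{\hat M}}_1\qquad\text{and}\qquad \tfrac1n I(C^n;B^nG_B)\,,
\end{align*}
the latter being evaluated before decoding.

A nonnegative pair $(Q,L)$ is achievable if there is a finite $R_e$ such that, for all $\eps>0$ and all large $n$, some code has error at most $\eps$ and leakage rate at most $L+\eps$ for every $\rho_M$. The quantum masking region $\mathbb{R}^{\mathrm{ea}}_{\mathrm{Q}}(\channel)$ is the closure of the set of achievable pairs. The classical masking region $\mathbb{R}^{\mathrm{ea}}_{\mathrm{Cl}}(\channel)$ is defined in the same way, with the rate denoted by $R$ and with $\rho_M$ ranging only over the basis states $\kb{m}$.
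\end{definition}

\begin{remark}
We display the closures that are implicit in \cite{PDB}, where the direct part assumes strict rate inequalities and the converse ends with a passage to the limit.
\end{remark}

\subsection{Related Work}
\label{subsec:related}
The ingredients of our proof are known. Erasing correlations by local random unitaries is the idea of Groisman, Popescu, and Winter \cite{GPW}. That Pauli or Weyl operators suffice, at the cost stated above, was shown in one-shot form by Desrosiers and Dupuis \cite{DD} and by Anshu and Jain \cite{AJ}. Lemma~\ref{lem:scramble} below is an i.i.d.\ version of this fact, which we prove directly. Obtaining an encoder with CSI from Uhlmann's theorem goes back to Dupuis \cite{Dupuis}, and is combined with covering arguments in \cite{AJW,AHW}. Weyl modulation with square-root decoding is standard \cite{BSST,HDW}.

Two codes without a masking constraint are closest to ours. Pereg \cite{Pereg} combines Weyl modulation with classical binning, for a classical channel state. Anshu, Jain, and Warsi \cite{AJW} combine convex splitting with position-based decoding. In its basic form, their code uses exponentially many entangled pairs, which Definition~\ref{def:code} does not allow; the entanglement is reduced in \cite{AJ} by means of embezzling states.

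In the converse, we keep the auxiliary system of \cite{PDB}, which follows \cite{GP,MS,Dupuis}. Our treatment of the message reference system adapts a step from the unassisted converse in \cite{PDB}. For telescoping in the classical Gel'fand-Pinsker converse, see Kramer \cite{Kramer}.

Our contribution is the observation that, if the auxiliary state is scrambled first, then every Weyl codebook satisfies the masking constraint, together with the short proof that results.

\section{Information Theoretic Tools}
\label{sec:tools}
Besides the entropy rules above and teleportation \cite{Teleport}, we rely on the following standard facts.

\emph{1) Typical projectors} \cite{Wilde}. Given $\rho_X$ and $\delta>0$, let $\Pi_X$ project onto the eigenvectors of $\rho_X^{\otimes n}$ with eigenvalues between $2^{-n(H(X)+\delta)}$ and $2^{-n(H(X)-\delta)}$. Then
\begin{align}
\Tr(\Pi_X\rho_X^{\otimes n})\to1\,,\qquad
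\Tr\,\Pi_X\leq2^{n(H(X)+\delta)}\,,\qquad
\Pi_X\rho_X^{\otimes n}\Pi_X\preceq2^{-n(H(X)-\delta)}\id\,.
\label{eq:typ}
\end{align}
For any state $\sigma$ and projector $\Pi$, the Cauchy-Schwarz inequality gives
\begin{align}
\norm{\sigma-\Pi\sigma}_1\leq\sqrt{1-\Tr(\Pi\sigma)}\,,\quad\text{hence}\quad
\norm{\sigma-\Pi\sigma\Pi}_1\leq2\sqrt{1-\Tr(\Pi\sigma)}\,.
\label{eq:gentle}
\end{align}

\emph{2) Weyl operators} \cite{Wilde}. On a system $G$ of dimension $D$, these are the $D^2$ unitaries $|x\rangle\mapsto\zeta^{bx}|x+a \bmod D\rangle$, where $\zeta$ is a primitive $D$th root of unity. If $U$ is uniform among them, then for every operator $X$ on $G$ and any further system,
\begin{align}
\mathbb{E}\,[UXU^\dagger]=\pi_G\otimes\Tr_G X\,.
\label{eq:twirl}
\end{align}

\emph{3) Uhlmann's theorem} \cite{Uhlmann,Wilde}. If $\psi_{XY}$ is pure and $\sigma_{XZ}$ is a state with $\norm{\psi_X-\sigma_X}_1\leq\eps$, then some channel $\mathcal{E}_{Y\to Z}$ satisfies $\norm{\mathcal{E}(\psi_{XY})-\sigma_{XZ}}_1\leq2\sqrt\eps$. This is the usual isometric statement, applied to a purification of $\sigma_{XZ}$ and followed by a partial trace.

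\emph{4) Continuity of entropy} \cite{AF,Winter}. If $\frac12\norm{\rho_{XY}-\sigma_{XY}}_1\leq\eps$, then
\begin{align}
|H(X|Y)_\rho-H(X|Y)_\sigma|\leq2\eps\log|X|+2\,.
\label{eq:AFW}
\end{align}

\emph{5) The Hayashi-Nagaoka inequality} \cite[Lemma 2]{HN}. Given operators $0\preceq\Gamma_m\preceq\id$ with sum $\Sigma$, let $\Lambda_m=\Sigma^{-1/2}\Gamma_m\Sigma^{-1/2}$, with the inverse taken on the support. Then $\sum_m\Lambda_m\preceq\id$ and
\begin{align}
\id-\Lambda_m\preceq2(\id-\Gamma_m)+4\sum_{m'\neq m}\Gamma_{m'}\,.
\label{eq:HN}
\end{align}

\emph{6) Average fidelity} \cite{HHH}. For a channel $\mathcal{P}$ from a $d$-dimensional system to itself and a uniformly random pure state $\psi$,
\begin{align}
1-\langle\Phi|(\mathrm{id}\otimes\mathcal{P})(\Phi)|\Phi\rangle
=\frac{d+1}{d}\Big(1-\mathbb{E}\,\langle\psi|\mathcal{P}(\psi)|\psi\rangle\Big)\,.
\label{eq:avgfid}
\end{align}
This is needed only in the converse, because the error in Definition~\ref{def:code} involves no reference system.

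Our one lemma is the following.

\begin{lemma}[Scrambling; cf.\ \cite{GPW,DD,AJ}]
\label{lem:scramble}
Fix a state $\rho_{AF}$ and $\delta>0$, and let $D=|A|^n$. For each $n$, there is a channel
$\mathcal{S}(X)=\frac1K\sum_{j=1}^KU_jXU_j^\dagger$, with unitaries $U_j$ on $A^n$, such that
\begin{align}
\frac KD\leq2\cdot2^{-n(H(A|F)_\rho-3\delta)}
\qquad\text{and}\qquad
\norm{\mathcal{S}(\rho_{AF}^{\otimes n})-\pi_{A^n}\otimes\rho_F^{\otimes n}}_1\to0
\label{eq:scramble}
\end{align}
as $n\to\infty$.
\end{lemma}

The proof, in Appendix~\ref{app:scramble}, computes the variance of a sample mean.

\section{Main Results}

\subsection{Achievability for an Arbitrary Channel State}
As in \cite{PDB}, the direct part does not need maximal correlation. Let $|\phi_{TEE_0C}\rangle$ purify $\varphi_{EE_0C}$, and write $F=(T,E,C)$. If $\varphi$ is pure, one may take $F=(E,C)$.

\begin{theorem}
\label{thm:direct}
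Let $\rho_{AA'F}$ be any state with $\rho_F=\phi_F$, and let $\rho_{ABC}=\channel(\rho_{AEA'C})$. Suppose that $L\geq I(C;AB)_\rho$, and that either $R=0$ or
\begin{align*}
0<R<I(A;B)_\rho-I(A;F)_\rho\,.
\end{align*}
Then $(R,L)$ is achievable for classical messages with $R_e=\log|A|$, and $(R/2,L)$ is achievable for quantum messages with $R_e=\log|A|+R/2$.
\end{theorem}

Theorem~\ref{thm:direct} is proved in Appendix~\ref{app:direct}.

\subsection{The Entanglement-Assisted Masking Region}
Let
\begin{align}
\mathcal{R}(\channel)=\mathrm{cl}\bigcup_{\rho_{AA'EC}\,:\;\rho_{EC}=\varphi_{EC}}
\left\{(R,L)\,:\;
\begin{aligned}
0\leq R&\leq I(A;B)_\rho-I(A;EC)_\rho\\
L&\geq I(C;AB)_\rho
\end{aligned}
\right\},
\label{eq:region}
\end{align}
where $A$ has arbitrary finite dimension and $\rho_{ABC}=\channel(\rho_{AEA'C})$.

\begin{theorem}[Pereg, Deppe, and Boche {\cite[Theorem 9]{PDB}}]
\label{thm:main}
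For every state-dependent channel that satisfies (\ref{eq:maxcorr}),
\begin{align*}
\mathbb{R}^{\mathrm{ea}}_{\mathrm{Cl}}(\channel)=\mathcal{R}(\channel)
\qquad\text{and}\qquad
\mathbb{R}^{\mathrm{ea}}_{\mathrm{Q}}(\channel)=\{(Q,L)\,:\;(2Q,L)\in\mathcal{R}(\channel)\}\,.
\end{align*}
\end{theorem}

Theorem~\ref{thm:main} is proved in Appendix~\ref{app:main}.

\section{Summary and Concluding Remarks}
We compare the two proofs of Theorem~\ref{thm:main}. The proof in \cite{PDB} derives an i.i.d.\ decoupling theorem from the one-shot theorem, by way of smooth min-entropies. It then dilates the channel, finds a Haar-random unitary that meets two decoupling conditions at once, and applies Uhlmann's theorem twice. In the proof below, all that is used about random unitaries is the first-moment identity (\ref{eq:twirl}). The scrambler is fixed before the codebook is drawn, so each random choice has a single condition to meet.

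The main gain is in the leakage analysis. In \cite[Appendix B]{PDB}, the ideal output is obtained from the i.i.d.\ state through a single operator on $A^n$. That map is not trace preserving in general, so the use of data processing there calls for a further argument. Our ideal output is the image of the i.i.d.\ state under a mixture of unitaries on $A^n$. Data processing applies as it stands, and all classical messages have exactly the same leakage.

Our entanglement rate is finite, as Theorem~\ref{thm:main} requires, but it is not optimized. We do not reprove the separate results of \cite{PDB} on rate-limited entanglement and on unassisted communication.

\appendices

\section{Proof of Lemma~\ref{lem:scramble}}
\label{app:scramble}
Let $K=\lceil D\,2^{-n(H(A|F)-3\delta)}\rceil$. Since $H(A|F)\leq\log|A|$, the number being rounded is at least one, and the first bound in (\ref{eq:scramble}) holds. Draw Weyl operators $U_1,\ldots,U_K$ on $A^n$ uniformly and independently. For an operator $X$ on $A^nF^n$, let
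\begin{align*}
\Delta(X)=\frac1K\sum_{j=1}^KU_jXU_j^\dagger-\mathbb{E}\,[UXU^\dagger]\,.
\end{align*}
This is a sample mean minus its expectation, and each sample has the same norms as $X$. Hence
\begin{align}
\norm{\Delta(X)}_1\leq2\norm{X}_1\,,\qquad
\mathbb{E}\norm{\Delta(X)}_2^2\leq\frac1K\norm{X}_2^2\,.
\label{eq:var}
\end{align}
Write $\sigma=\rho_{AF}^{\otimes n}$. By (\ref{eq:twirl}), it suffices to show that $\mathbb{E}\norm{\Delta(\sigma)}_1\to0$.

Take $X=\Pi_F\Pi_{AF}\,\sigma$, which need not be Hermitian. By (\ref{eq:typ}) and (\ref{eq:gentle}),
\begin{align*}
\norm{\sigma-X}_1&\leq\norm{\sigma-\Pi_F\sigma}_1+\norm{\sigma-\Pi_{AF}\sigma}_1\to0\,,\\
\norm{X}_2^2&\leq\Tr(\Pi_{AF}\,\sigma^2)\leq2^{-n(H(AF)-\delta)}\,.
\end{align*}
The projector $\Pi_F$ commutes with operators on $A^n$, so $\Delta(X)=\Pi_F\Delta(X)$ has rank at most $r=D\,2^{n(H(F)+\delta)}$. Thus $\norm{\Delta(X)}_1\leq\sqrt r\norm{\Delta(X)}_2$, and (\ref{eq:var}) yields
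\begin{align*}
\mathbb{E}\norm{\Delta(\sigma)}_1
\leq2\norm{\sigma-X}_1+\sqrt{\frac DK\,2^{-n(H(A|F)-2\delta)}}
\leq2\norm{\sigma-X}_1+2^{-n\delta/2}\,,
\end{align*}
which tends to zero. \qed

\section{Proof of Theorem~\ref{thm:direct}}
\label{app:direct}
Put $J=I(A;B)_\rho-I(A;F)_\rho=H(A|F)_\rho-H(A|B)_\rho$. Fix $\delta>0$, small enough that $R<J-5\delta$ if $R>0$. Let $\mathcal{S}$ be the channel of Lemma~\ref{lem:scramble} for $\rho_{AF}$. Alice and Bob share $\Phi_{G_AG_B}$ with $|G_A|=|G_B|=D=|A|^n$, and we identify $G_B$ with $A^n$.

\subsection{Encoding}
The initial state $\Phi_{G_AG_B}\otimes\phi_{FE_0}^{\otimes n}$ is pure. Alice holds all of it except $G_BF^n$, whose state is $\pi_{A^n}\otimes\rho_F^{\otimes n}$. By (\ref{eq:scramble}) and Uhlmann's theorem, she has a channel $\mathcal{E}_{G_AE_0^n\to A'^n}$ such that
\begin{align*}
\norm{\mathcal{E}(\Phi\otimes\phi^{\otimes n})-\mathcal{S}(\rho_{AA'F}^{\otimes n})}_1\to0\,.
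\end{align*}
Apply $\channel^{\otimes n}$ to both states and discard $T^n$. Denote the resulting states of $G_BB^nC^n$ by $\omega$ and $\tau$, respectively. Since $\mathcal{S}$ acts on $A^n$ alone,
\begin{align}
\tau=\mathcal{S}(\rho_{ABC}^{\otimes n})\,,\qquad\norm{\omega-\tau}_1\to0\,.
\label{eq:ideal}
\end{align}

A codebook is a list of Weyl operators $V_m$ of dimension $D$. To send $m$, Alice applies the transpose $V_m^{\mathsf T}$ to $G_A$, and then applies $\mathcal{E}$. As $(V^{\mathsf T}\otimes\id)|\Phi\rangle=(\id\otimes V)|\Phi\rangle$, the output state is
\begin{align*}
\omega^m=V_m\,\omega\,V_m^\dagger\,,\qquad\text{with $V_m$ acting on $G_B$.}
\end{align*}

\subsection{Leakage}
For every codebook and every message,
\begin{align}
I(C^n;B^nG_B)_{\omega^m}=I(C^n;B^nG_B)_\omega
\leq I(C^n;B^nG_B)_\tau+o(n)\leq nI(C;AB)_\rho+o(n)\,.
\label{eq:leak}
\end{align}
The equality is unitary invariance. The first inequality follows from (\ref{eq:AFW}) and (\ref{eq:ideal}), since $\omega_{C^n}=\tau_{C^n}$. The second is data processing under $\mathcal{S}$. This settles the masking requirement, and also the case $R=0$.

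\subsection{Decoding}
Let $P$ project onto the sum of the ranges of $U_j\Pi_{AB}U_j^\dagger$, $1\leq j\leq K$. Then $\Tr\,P\leq K\,2^{n(H(AB)+\delta)}$. Moreover, $P\succeq U_j\Pi_{AB}U_j^\dagger$ for each $j$, so $\Tr(P\tau)\geq\Tr(\Pi_{AB}\,\rho_{AB}^{\otimes n})\to1$. Define $\Gamma=\Pi_BP\,\Pi_B$. Since $\tau_{B^n}=\rho_B^{\otimes n}$, we obtain from (\ref{eq:typ}), (\ref{eq:gentle}), and (\ref{eq:scramble}) that
\begin{align}
\Tr(\Gamma\tau)\to1\,,\qquad
\beta:=\Tr\big[\Gamma(\pi_{A^n}\otimes\rho_B^{\otimes n})\big]
\leq\frac KD\,2^{n(H(AB)-H(B)+2\delta)}\leq2\cdot2^{-n(J-5\delta)}\,.
\label{eq:test}
\end{align}

Draw $N=2\cdot2^{nR}$ codewords $V_m$ uniformly and independently. Bob uses the measurement $\{\Lambda_m\}$ of (\ref{eq:HN}) with $\Gamma_m=V_m\Gamma V_m^\dagger$, completed arbitrarily. For $m'\neq m$, averaging over $V_m$ by (\ref{eq:twirl}) gives $\mathbb{E}\,\Tr(\Gamma_{m'}V_m\tau V_m^\dagger)=\beta$. Therefore,
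\begin{align*}
\mathbb{E}\,\Tr\big[(\id-\Lambda_m)\,\omega^m\big]
\leq\norm{\omega-\tau}_1+2\big(1-\Tr(\Gamma\tau)\big)+4N\beta\,,
\end{align*}
which tends to zero by (\ref{eq:ideal}) and (\ref{eq:test}). Fix a codebook whose average error is within this bound, and keep the better half of its messages. The resulting code has rate $R$ and vanishing maximal error, and it still satisfies (\ref{eq:leak}).

\subsection{Quantum Messages}
Let $|M|=2^{nR/2}$. Alice teleports $M$ using a further maximally entangled pair $G_A'G_B'$, and sends the outcome $m$ of her Bell measurement with the code above. Before decoding, the state of $G_BB^nC^nG_B'$ is
\begin{align*}
2^{-nR}\sum_m\omega^m\otimes W_m\rho_MW_m^\dagger\,,
\end{align*}
where the $W_m$ are the Weyl operators on $G_B'$. Bob decodes $m$ and undoes $W_m$, so his error is at most the maximal classical error. The outcome $m$ is independent of $C^n$, and given $m$, the system $G_B'$ is in a product state with the rest. Revealing $m$ to Bob thus shows that $I(C^n;B^nG_BG_B')\leq I(C^n;B^nG_B)_\omega$ for every $\rho_M$, and (\ref{eq:leak}) applies. \qed

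\section{Proof of Theorem~\ref{thm:main}}
\label{app:main}

\subsection{Achievability Proof}
Purify (\ref{eq:maxcorr}) by $|\phi\rangle=\sum_s\sqrt{q(s)}\,|s\rangle_T|s\rangle_E|s\rangle_{E_0}|s\rangle_C$. Given $\rho_{AA'EC}$ with $\rho_{EC}=\varphi_{EC}$, measure $C$ in the basis $\{|s\rangle\}$ and copy the outcome to $T$. The resulting state $\bar\rho_{AA'F}$ satisfies $\bar\rho_F=\phi_F$. This operation acts on $C$ alone, so $\bar\rho_{AB}=\rho_{AB}$, and by data processing,
\begin{align*}
I(A;F)_{\bar\rho}\leq I(A;EC)_\rho\,,\qquad I(C;AB)_{\bar\rho}\leq I(C;AB)_\rho\,.
\end{align*}
Applying Theorem~\ref{thm:direct} to $\bar\rho$ and taking closures proves the direct part for both regions.

\subsection{Converse Proof}
Consider a sequence of codes with error at most $\eps_n\to0$ and leakage rate at most $L+\eps_n$. For classical codes of rate $R$, let the message be uniform and let $M'$ be a copy of it. For quantum codes of rate $Q$, let $M'$ be maximally entangled with $M$, and set $R=2Q$. In both cases $I(M';M)=nR$ initially, and the mutual information of $M'$ with any other system never exceeds $nR$. Put $Z=(M',G_B)$.

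\emph{Step 1: Multi-letter bounds.}
The trace distance between the final state of $M'\hat M$ and the initial state of $M'M$ tends to zero. For classical codes, this follows by averaging over the messages. For quantum codes, every pure message is recovered with fidelity at least $1-\eps_n$, so by (\ref{eq:avgfid}) the final state has overlap at least $1-2\eps_n$ with $\Phi$. By (\ref{eq:AFW}) and data processing, $I(M';B^nG_B)\geq nR-o(n)$. As $M'$ and $G_B$ are in a product state,
\begin{align}
I(Z;B^n)\geq I(M';B^n|G_B)=I(M';B^nG_B)\geq nR-o(n)\,.
\label{eq:convR}
\end{align}
Next, $I(C^n;B^nG_B)\leq n(L+\eps_n)$. For quantum codes, this is the leakage constraint for $\rho_M=\pi_M$. For classical codes, the left side is at most $I(C^n;B^nG_B|M')$, because $M'$ is independent of $C^n$. Furthermore,
$I(C^n;M'|B^nG_B)=I(M';C^nB^nG_B)-I(M';B^nG_B)\leq o(n)$.
Adding the two bounds gives
\begin{align}
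I(C^n;ZB^n)\leq nL+o(n)\,.
\label{eq:convL}
\end{align}

\emph{Step 2: Telescoping.}
Neither the encoder nor the channel acts on $Z,C_1,\ldots,C_n$, so these systems remain in a product state. Let $A_i=(Z,B^{i-1},C_{i+1}^n)$ and $h_i=H(ZB^iC_{i+1}^n)$. Then $H(A_iC_i)=h_{i-1}$ and $H(A_iB_i)=h_i$, with $h_0=H(Z)+\sum_iH(C_i)$ and $h_n=H(ZB^n)$. Hence
\begin{align}
\sum_{i=1}^n\big[I(A_i;B_i)-I(A_i;C_i)\big]
&=\sum_{i=1}^n\big[H(B_i)-H(C_i)+h_{i-1}-h_i\big]\nonumber\\
&=\sum_{i=1}^nH(B_i)+H(Z)-H(ZB^n)\geq I(Z;B^n)\,,
\label{eq:sumR}\\
\sum_{i=1}^nI(C_i;A_iB_i)
&=\sum_{i=1}^nI(C_i;ZB^i|C_{i+1}^n)\leq I(C^n;ZB^n)\,.
\label{eq:sumL}
\end{align}

\emph{Step 3: A single-letter state.}
Let $\rho^{(i)}$ be the state of $A_iA_i'E_iC_i$ after the encoder and the first $i-1$ channel uses. Applying $\channel$ to it yields the state of $A_iB_iC_i$ used in Step 2. The systems $E_i$ and $C_i$ have not yet been acted upon, so by (\ref{eq:maxcorr}),
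\begin{align*}
\rho^{(i)}=\sum_sq(s)\,\rho^{i,s}_{A_iA_i'}\otimes\kb{s}_{E_i}\otimes\kb{s}_{C_i}
\end{align*}
for some states $\rho^{i,s}$. In particular, $I(A_i;E_iC_i)=I(A_i;C_i)$.

Embed $A_1,\ldots,A_n$ in mutually orthogonal subspaces of one system $A$, and let $\rho_{AA'EC}=\frac1n\sum_i\rho^{(i)}$. Then $\rho_{EC}=\varphi_{EC}$. The uniform index $i$ can be read from $A$ and is independent of $EC$. Thus $I(A;EC)_\rho$ and $I(C;AB)_\rho$ equal the averages of $I(A_i;C_i)$ and $I(C_i;A_iB_i)$, respectively, while $I(A;B)_\rho$ is at least the average of $I(A_i;B_i)$. By (\ref{eq:convR})--(\ref{eq:sumL}),
\begin{align*}
I(A;B)_\rho-I(A;EC)_\rho\geq\tfrac1nI(Z;B^n)\geq\max\{0,R-o(1)\}\,,\qquad
I(C;AB)_\rho\leq L+o(1)\,.
\end{align*}
So $(R,L)$ is a limit of points of the union in (\ref{eq:region}), and belongs to $\mathcal{R}(\channel)$. Since $R=2Q$ for quantum codes, this proves the converse for both regions. \qed

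\end{document}
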